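\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{question}{Question}[section]

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\large\bf STRONG HEEGAARD DIAGRAMS, BRACES AND THE FANO PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.}
The intersection pattern of a strong Heegaard diagram is a Pfaffian bipartite graph. By the solution of P\'olya's permanent problem, such graphs are assembled from planar graphs and from one exceptional graph, the incidence graph of the Fano plane. We prove that the exceptional graph is never needed.

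First we show that no strong Heegaard diagram has the intersection pattern of the Fano plane, whatever the numbers of intersection points. Then we show that the patterns of strong $1$-extendible diagrams are closed under tight cut contraction. It follows that every strong L-space has a strong diagram whose pattern is built from planar graphs only. This removes the sporadic case from the question of Greene and Levine whether all strong L-spaces are double branched covers of alternating links. We do not settle that question itself.
\end{quote}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS} associate to a Heegaard diagram of a rational homology sphere $Y$ a chain complex of Euler characteristic $\pm|H_1(Y)|$. Its \emph{generators} are the sets of intersection points which contain one point on each curve. So a diagram has at least $|H_1(Y)|$ generators. If it has no more, the diagram is called \emph{strong}, and $Y$ a \emph{strong L-space}. This notion is due to Levine and Lewallen \cite{LL}, who proved that the fundamental group of such a manifold is not left-orderable. Greene \cite{Greene} had constructed strong diagrams for the double branched covers of non-split alternating links. No other examples have been found, and Greene and Levine \cite[question 1.2]{GL} asked:

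\begin{question}\label{qGL}
Is every strong L-space the double branched cover of an alternating link?
\end{question}

They proved that this is so when there is a strong diagram of genus $2$, and when $|H_1(Y)|\le 8$. Related results in small genus were obtained by Usui \cite{Usui}.

In arbitrary genus, the main structural information comes from graph theory. Let the \emph{support} of a diagram be the bipartite graph that records which $\alpha$-curves meet which $\beta$-curves, but not how often. A diagram is strong when there is no cancellation in the determinant of its intersection matrix. The description of the graphs which allow this is P\'olya's problem \cite{Polya}, solved by McCuaig \cite{McCuaig} and by Robertson, Seymour and Thomas \cite{RST}. Their work was brought into the subject in \cite{GL}. One decomposes the graph into pieces called braces. Then each brace is glued together from planar graphs, with a single exception: the Heawood graph, which is the incidence graph of the $7$ points and $7$ lines of the Fano plane (see theorem \ref{tRST}).

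Planar graphs are what one expects from link diagrams. The Heawood graph has no such interpretation, and so it is an obvious place to look for a counterexample to question \ref{qGL}. This leads to the problem whether it occurs in strong diagrams at all (compare the questions that close \cite{GL}). We know of no earlier answer, and give one here.

\begin{theorem}\label{t1}
There is no strong Heegaard diagram of genus $7$ whose support is, or contains, the Heawood graph.
\end{theorem}

Note that the theorem puts no bound on the number of intersection points, so it cannot be checked by listing diagrams. Neither is there a homological obstruction. By the Smith normal form, every non-singular integer matrix is the matrix of \emph{algebraic} intersection numbers of a diagram, obtained by handle slides from that of a connected sum of lens spaces.

Our tool is the planarity of the Whitehead graph of a diagram, a classical restriction that goes back to Whitehead \cite{Whitehead} and Neuwirth \cite{Neuwirth}. This restriction alone is not enough (see example \ref{ex}). However, it leaves no slack in Euler's formula. By using this fact for both handlebodies at once, we find that a diagram would have exactly $24$ intersection points, and these can then be located by hand.

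Theorem \ref{t1} does not yet prevent the Heawood graph from appearing as a brace in higher genus. For this we show that the decomposition into braces can be carried out on the Heegaard surface. A diagram is \emph{$1$-extendible} if each of its intersection points lies in a generator. By \cite{GL}, every strong L-space has a strong diagram of this kind.

\begin{theorem}\label{t2}
Every brace of the support of a strong $1$-extendible Heegaard diagram is again the support of a strong $1$-extendible Heegaard diagram.
\end{theorem}

In combination we obtain the result in all genera.

\begin{theorem}\label{t3}
The support of a strong $1$-extendible Heegaard diagram never has the Heawood graph as a brace. Each of its braces is obtained from planar braces by repeated trisums.
\end{theorem}

Theorem \ref{t1} is proved in \S\ref{S3}, and theorems \ref{t2} and \ref{t3} in \S\ref{S4}. These results dispose of the sporadic case completely, but they fall short of answering question \ref{qGL}. We say what remains in \S\ref{S43}.

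\section{Preliminaries}

\subsection{Graphs}\label{S21}

Graphs are finite, and simple unless we say otherwise. A connected graph with at least one edge is \emph{matching covered} if each edge lies in a perfect matching.

Let $G$ be a bipartite matching covered graph, whose vertex set is divided into two parts $X$ and $X'$. The edges between $X$ and $X'$ form a \emph{tight cut} if every perfect matching contains exactly one of them. The cut is \emph{non-trivial} if $|X|,|X'|>1$. The \emph{contraction} $G/X$ is obtained by identifying $X$ to a single vertex, and removing loops and repeated edges. Both $G/X$ and $G/X'$ are bipartite and matching covered.

A \emph{brace} is a bipartite matching covered graph with no non-trivial tight cut. If we repeatedly replace a graph by its two contractions along a non-trivial tight cut, we end up with a list of braces. By Lov\'asz \cite{Lovasz}, this list does not depend on the choices made. Its members are the \emph{braces of $G$}. For a disjoint union of matching covered graphs we take the braces of all components.

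Suppose that a graph $G_0$ is the union of three subgraphs $G_1,G_2,G_3$, any two of which intersect exactly in the same $4$-cycle $C$. Suppose also that each $G_i$ has a vertex outside $C$, and that $G_0$ has a perfect matching after the vertices of $C$ are removed. A graph obtained from $G_0$ by deleting some (possibly none) of the edges of $C$ is a \emph{trisum} of the $G_i$.

A bipartite graph with a perfect matching is \emph{Pfaffian} if one can sign the entries of its bipartite adjacency matrix so that all non-zero terms of the determinant have the same sign.

\begin{theorem}(\cite{McCuaig,RST})\label{tRST}
A brace is Pfaffian if and only if it is the Heawood graph, or is obtained from planar braces by repeated trisums.
\end{theorem}

We will need two standard facts on planar graphs. They have no $K_{3,3}$ minor. A bipartite planar graph on $v\ge3$ vertices has at most $2v-4$ edges; if equality holds and all valencies are at least $2$, then each face is a disk bounded by a $4$-cycle.

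\subsection{Heegaard diagrams}

A \emph{Heegaard diagram} $H=(S,\alpha,\beta)$ of genus $g$ consists of a closed oriented surface $S$ of genus $g$ and two transverse systems of oriented simple closed curves $\alpha_1,\dots,\alpha_g$ and $\beta_1,\dots,\beta_g$. The curves in each system are disjoint, and linearly independent in $H_1(S)$. Cutting $S$ along one system thus gives a sphere with $2g$ holes. The \emph{dual} diagram is $(-S,\beta,\alpha)$.

Let $M$ be the \emph{intersection matrix}, with entry $\alpha_i\cdot\beta_j$ in row $j$ and column $i$. It presents the first homology of the manifold. A \emph{generator} is a set of points $p_j\in\alpha_{\pi(j)}\cap\beta_j$, $j=1,\dots,g$, for a permutation $\pi$. Its \emph{sign} is $\sgn(\pi)\prod_j\sgn(p_j)$, where $\sgn(p_j)$ is the local intersection sign. The signs of all generators add up to $\det M$.

\begin{defi}
The diagram $H$ is \emph{strong} if it has a generator, and all its generators have the same sign. The \emph{support} $G(H)$ has the $2g$ curves as vertices, with one edge between $\alpha_i$ and $\beta_j$ whenever $\alpha_i\cap\beta_j\ne\varnothing$.
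\end{defi}

Being strong is not affected by reorienting curves or by duality. A strong diagram has $\det M\ne0$, so that its $2g$ curves are linearly independent in $H_1(S;\bQ)$. Its support is Pfaffian, as one sees by giving each edge the sign of one of its intersection points. A diagram is $1$-extendible exactly when all components of its support are matching covered.

We use the following results of Greene and Levine.

\begin{prop}(\cite[proposition 3.1 and lemma 3.3]{GL})\label{pGL}
\begin{enumerate}
\item Every strong L-space has a strong $1$-extendible diagram.
\item Let $H$ be strong, $0<k<g$, and $\alpha_i\cap\beta_j=\varnothing$ for $i\le k<j$. Then there are strong diagrams of genus $k$ and $g-k$ whose curves have the same intersection points, with the same signs, as the curves of $H$ with indices $i,j\le k$ and $i,j>k$, respectively.
\end{enumerate}
\end{prop}

In particular, each component of the support of a strong diagram is the support of a strong diagram.

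\subsection{The Fano plane}

The points of the Fano plane are the non-zero vectors of $\bF_2^3$. Its lines are the triples of points with sum zero. Equivalently, the points are the elements of $\bZ/7$, and the lines are
\[
L_i=\{i,\,i+1,\,i+3\},\qquad i\in\bZ/7 .
\]
We will use both descriptions. The plane is isomorphic to its dual, and its automorphism group $GL_3(\bF_2)$ is transitive on the pairs consisting of a line and a point not on it. The \emph{Heawood graph} has the points and the lines as vertices, and the incidences as edges.

\section{Diagrams over the Fano plane}\label{S3}

\subsection{Some preparations}

We first get rid of the signs. The next lemma is the well-known reason why the Heawood graph is Pfaffian. Let $Z$ be the directed graph on $\bZ/7$ with arcs from $i$ to $i+1$ and to $i+3$.

\begin{lemma}\label{lodd}
All directed cycles of $Z$ have odd length.
\end{lemma}

\begin{proof}
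Consider a cycle of length $l\in\{2,4,6\}$ with $b$ steps of size $3$. Then $l+2b$ is an even multiple of $7$, which forces $l=6$ and $b=4$. Count the steps of size $1$ in each of the six groups of three cyclically consecutive steps. These counts have average $1$, and neighboring counts differ by at most $1$. So one of them equals $1$. The three steps of this group add up to $7$, and a vertex is repeated, a contradiction.
\end{proof}

\begin{defi}
A \emph{Fano diagram} is a Heegaard diagram of genus $7$ with curves $\alpha_x$ and $\beta_L$, indexed by the points and lines of the Fano plane, such that $\alpha_x$ meets $\beta_L$ if and only if $x\in L$, and all intersection points are positive.
\end{defi}

The dual of a Fano diagram is a Fano diagram over the dual plane.

\begin{lemma}\label{lpos}
A strong diagram of genus $7$ whose support contains the Heawood graph becomes a Fano diagram after reorienting some curves.
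\end{lemma}

\begin{proof}
Index the curves by means of the Heawood subgraph, and write $\beta_i=\beta_{L_i}$. Each edge of the Heawood graph lies in a perfect matching. So for $x\in L$, any two points of $\alpha_x\cap\beta_L$ can be exchanged in some generator, and must have the same sign. Orient $\beta_i$ so that it meets $\alpha_i$ positively, and give the arc of $Z$ from $i$ to $j$ the sign of $\alpha_j\cdot\beta_i$.

The generators with $\pi=\mathrm{id}$ are now positive, and hence so are all generators. By lemma \ref{lodd}, each directed cycle of $Z$ defines an even permutation. Therefore the product of signs along it is $+1$. The same then holds for all closed directed walks. Since $Z$ is strongly connected, there are signs $\varepsilon_i$ such that the arc from $i$ to $j$ has sign $\varepsilon_i\varepsilon_j$. Reverse both $\alpha_i$ and $\beta_i$ whenever $\varepsilon_i=-1$. Then all points of $\alpha_x\cap\beta_L$ with $x\in L$ are positive.

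Assume finally that there is a point $p\in\alpha_x\cap\beta_L$ with $x\notin L$. After an automorphism of the plane, $x=0$ and $L=L_2$. The two cyclic permutations $(0\ 1\ 2)$ and $(0\ 3\ 6\ 2)$ both give generators consisting of $p$ and six positive points. These generators have opposite signs, a contradiction.
\end{proof}

It is thus enough to show that Fano diagrams do not exist. For the rest of this section, assume that $H$ is one.

\subsection{The Whitehead graph}

Cut $S$ along the $\alpha$-curves and shrink each hole to a point. We obtain a sphere with $14$ marked points $x^+$ and $x^-$, one for each side of each curve $\alpha_x$. As all intersections are positive, we can name the sides so that the $\beta$-curves always cross $\alpha_x$ from $x^-$ to $x^+$. An arc of a $\beta$-curve between two consecutive intersection points, first on $\alpha_x$ and then on $\alpha_y$, becomes an edge from $x^+$ to $y^-$.

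These edges form a plane bipartite graph $\widehat W$, possibly with multiple edges, called the \emph{Whitehead graph}. Let $W$ be the simple graph obtained by keeping one edge from each multiple edge. It has at most $2\cdot14-4=24$ edges.

For distinct points $x,y$ we write $x\to y$, and speak of an \emph{arrow}, if $x^+y^-$ is an edge of $W$. Since two points lie on only one line $L$, all edges of $\widehat W$ between $x^+$ and $y^-$ belong to the same curve $\beta_L$. This curve is closed and meets exactly three $\alpha$-curves. Thus:
\begin{equation}\label{sc}
\text{on each line, the arrows form a strongly connected directed graph.}
\end{equation}

\begin{defi}
A line is \emph{cyclic} if its arrows contain a directed $3$-cycle, and \emph{folded} otherwise.
\end{defi}

On a folded line, \eqref{sc} shows that every arrow lies in a $2$-cycle. So the arrows are precisely
\[
x\ \rightleftarrows\ u\ \rightleftarrows\ y
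\]
for some ordering of the three points. We call $u$ the \emph{center} of the line.

A cyclic line gives at least $3$ edges of $W$, and a folded line gives $4$. If there are $m$ folded lines, the number $e(W)$ of edges of $W$ therefore satisfies
\begin{equation}\label{euler}
21+m\ \le\ e(W)\ \le\ 24 .
\end{equation}

\begin{lemma}\label{lcover}
Every point lies on a folded line.
\end{lemma}

\begin{proof}
Assume that the three lines through a point $o$ are cyclic. Choose on them directed $3$-cycles
\[
o\to p_i\to q_i\to o,\qquad i=1,2,3 .
\]
In $\bF_2^3$ we have $q_i=p_i+o$. Modulo $o$, the $p_i$ are the three non-zero vectors of a $2$-dimensional space. So one of the sums $p_1+p_2+p_3$ and $q_1+q_2+q_3$ is $0$, and the other is $o$. Reversing all arrows preserves \eqref{sc}, and changes $W$ only by interchanging $x^+$ with $x^-$ for all $x$. We may therefore assume that $q_1+q_2+q_3=0$. The four lines not through $o$ are then
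\[
Q=\{q_1,q_2,q_3\}\qquad\text{and}\qquad N_k=\{p_i,p_j,q_k\},\quad \{i,j,k\}=\{1,2,3\}.
\]
Consider the three disjoint sets of vertices
\[
U_1=\{o^-\},\qquad U_2=\{o^+,p_1^-,p_2^-,p_3^-\},\qquad
U_3=\{p_1^+,q_1^-,p_2^+,q_2^-,p_3^+,q_3^-\}.
\]
The first two clearly span connected subgraphs of $W$. The set $U_3$ contains the three edges $p_k^+q_k^-$. By \eqref{sc}, some arrow on $N_k$ ends at $q_k$, so that $q_k^-$ is adjacent to $p_i^+$ for some $i\ne k$. Each of the three edges is thus joined to another one, and $U_3$ spans a connected subgraph, too.

Now look at the remaining vertices $q_1^+,q_2^+,q_3^+$. Each $q_k^+$ is adjacent to $U_1$, because $q_k\to o$. It is adjacent to $U_2$, because some arrow on $N_k$ starts at $q_k$. It is adjacent to $U_3$, because some arrow on $Q$ starts at $q_k$. This gives a $K_{3,3}$ minor of $W$, a contradiction.
\end{proof}

\begin{corr}\label{ctight}
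In a Fano diagram the following holds.
\begin{enumerate}
\item There are exactly three folded lines, and they have a common point.
\item The graph $W$ has $24$ edges, and each cyclic line has exactly three arrows.
\item No two consecutive intersection points on a $\beta$-curve lie on the same $\alpha$-curve.
\end{enumerate}
\end{corr}

\begin{proof}
By \eqref{euler} we have $m\le3$. Two lines cover $5$ points, and three lines without a common point cover $6$. So lemma \ref{lcover} gives the first claim. Both inequalities in \eqref{euler} are then equalities, which gives the second. It also shows that all edges of $W$ come from arrows. Hence there is no edge $x^+x^-$, and this is the third claim.
\end{proof}

\begin{exam}\label{ex}
The planarity of $W$ does not by itself lead to a contradiction. With the points numbered by $\bZ/7$, consider the cyclic words
\[
0103,\quad 0206,\quad 0405,\quad 124,\quad 235,\quad 346,\quad 561
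\]
as the orders in which the $\beta$-curves should meet the $\alpha$-curves. The last four words give the $12$-cycle
\[
1^+\,2^-\,5^+\,6^-\,4^+\,1^-\,6^+\,3^-\,2^+\,4^-\,3^+\,5^- .
\]
The first three join $0^+$ to all negative, and $0^-$ to all positive vertices of this cycle. The resulting graph is planar.
\end{exam}

\subsection{The number of intersection points}

We now apply corollary \ref{ctight} also to the dual diagram. This bounds the multiplicities, which so far we have ignored.

\begin{lemma}\label{lsimple}
The graph $\widehat W$ has no multiple edges. In particular, $H$ has $24$ intersection points.
\end{lemma}

\begin{proof}
The graph $W$ has $24$ edges, and by \eqref{sc} all its valencies are at least $3$. So all its faces are quadrilaterals.

Assume that $\widehat W$ has a further edge, say from $x^+$ to $y^-$. By corollary \ref{ctight} we have $x\ne y$. This edge lies in a face of $W$. Its ends have opposite signs, so they are neighboring corners of the face. The edge thus cuts off a bigon with no vertices inside. Passing to an innermost bigon, we find a face of $\widehat W$ bounded by two edges from $x^+$ to $y^-$.

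Both edges belong to $\beta_L$, where $L$ is the line through $x$ and $y$. Their initial points are consecutive on $\alpha_x$. So two consecutive intersection points on an $\alpha$-curve lie on the same $\beta$-curve. This contradicts part 3 of corollary \ref{ctight} for the dual diagram.
\end{proof}

\begin{lemma}\label{lcenter}
The centers of the three folded lines are distinct and collinear. None of them is the common point of these lines.
\end{lemma}

\begin{proof}
By lemma \ref{lsimple}, the number $|\alpha_x\cap\beta_L|$ equals the number of arrows on $L$ that start at $x$. For $x\in L$ it is therefore $2$ if $L$ is folded with center $x$, and $1$ otherwise. We have so proved the following about any Fano diagram: there are exactly three pairs $(x,L)$ with $|\alpha_x\cap\beta_L|=2$, and their lines are distinct and concurrent. For the dual diagram this statement says that the points of the same three pairs are distinct and collinear.

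Call these points $a,b,c$, and let $o$ be the common point of the folded lines. If $a=o$, then the line through $a$ and $b$ is the folded line with center $b$. It contains $c$, and meets the folded line with center $c$ only in $o$. Then $c=o=a$, a contradiction. The same applies to $b$ and $c$.
\end{proof}

\subsection{The remaining configurations}

\begin{proof}[Proof of theorem \ref{t1}]
By lemma \ref{lpos}, we have to exclude the Fano diagram $H$. Let $o,a,b,c$ be as in the preceding proof, and put $x'=x+o$ for $x\in\{a,b,c\}$. The folded lines carry the arrows
\begin{equation}\label{fold}
o\ \rightleftarrows\ x\ \rightleftarrows\ x',\qquad x\in\{a,b,c\}.
\end{equation}
The other lines are $\{a,b,c\}$, $\{a,b',c'\}$, $\{a',b,c'\}$ and $\{a',b',c\}$. Each of them carries a single directed $3$-cycle. Choose the names so that $a\to b\to c\to a$. Then $W$ contains three paths from $o^+$ to $o^-$ with disjoint interiors,
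\begin{equation}\label{paths}
o^+\,b^-\,a^+\,o^-,\qquad o^+\,c^-\,b^+\,o^-,\qquad o^+\,a^-\,c^+\,o^- .
\end{equation}
It suffices to find a connected subgraph of $W$, disjoint from these paths, which is adjacent to the interior of each. This subgraph and the vertices $o^+,o^-$ on one side, and the three interiors on the other, then give a $K_{3,3}$ minor.

Between any two of $a',b',c'$ there is exactly one arrow. For $\{u,v,w\}=\{a,b,c\}$, the $3$-cycle on the line $\{u',v',w\}$ shows that
\begin{equation}\label{rule}
u'\to v'\qquad\text{implies}\qquad w\to u'\quad\text{and}\quad v'\to w .
\end{equation}

{\bf Case 1.} One of the three points, say $u'$, has arrows to both others. By \eqref{rule} we have $v\to u'$ and $w\to u'$, and by \eqref{fold} also $u\to u'$. So the single vertex $(u')^-$ is adjacent to $a^+$, $b^+$ and $c^+$, as desired.

{\bf Case 2.} The arrows form a cycle $u'\to v'\to w'\to u'$. Take the edge between $(v')^+$ and $(w')^-$. By \eqref{fold} and \eqref{rule}, the vertex $(v')^+$ is adjacent to $v^-$ and $w^-$, and the vertex $(w')^-$ is adjacent to $w^+$ and $v^+$. The interior of each path in \eqref{paths} involves two of the letters $a,b,c$. So it contains one of $v^\pm,w^\pm$, and the edge is as desired.

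In both cases $W$ is not planar. This contradiction completes the proof.
\end{proof}

\section{Contraction of diagrams}\label{S4}

\subsection{Statement of result}

Theorem \ref{t2} will follow from a statement about a single cut.

\begin{prop}\label{pcut}
Let $H$ be a strong diagram whose support $G$ is matching covered. Then both contractions of $G$ along a non-trivial tight cut are supports of strong diagrams.
\end{prop}

A tight cut provides $g-1$ disjoint curves, some from each system. We surger $S$ along them, as in the weak reduction of Casson and Gordon \cite{CG}, and obtain a torus. On this torus we have to find a \emph{single} curve that meets the same $\beta$-curves as the contracted part does, and with the right signs.

\subsection{Construction of the contracted diagram}

We keep the assumptions of proposition \ref{pcut}, and fix the cut.

If a perfect matching leaves one side of the cut at an $\alpha$-curve, then that side has one more $\alpha$-curve than $\beta$-curves. So every perfect matching leaves it at an $\alpha$-curve. As each edge lies in a perfect matching, we can write the two sides as
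\[
X=A\cup B,\qquad X'=A'\cup B',
\]
where $A=\{\alpha_1,\dots,\alpha_{k+1}\}$ and $A'$ consist of $\alpha$-curves, $B$ and $B'=\{\beta'_1,\dots,\beta'_{l+1}\}$ consist of $\beta$-curves, $|B|=k$, $|A'|=l$, and no curve of $A'$ meets a curve of $B$. Here $g=k+l+1$. Duality interchanges the roles of $X$ and $X'$, so it is enough to realize $G/X$.

With rows $B,B'$ and columns $A,A'$, the intersection matrix has the form
\[
M=\begin{pmatrix}P&0\\ *&R\end{pmatrix}.
\]
Let $P_i$ be $P$ without its $i$-th column, and $R_j$ be $R$ without its $j$-th row. Put
\[
d_i=(-1)^i\det P_i,\qquad e_j=(-1)^j\det R_j .
\]
Since $\det M\ne0$, the matrix $P$ has rank $k$, and the vector $(d_i)$ spans its kernel over $\bQ$. Let $n=(n_i)$ be a primitive integer vector in this kernel. It is unique up to sign.

\begin{lemma}\label{lsign}
For one of the two choices of $n$, we have
\begin{equation}\label{signs}
n_i\,e_j\,\sgn(p)>0\qquad\text{for all }p\in\alpha_i\cap\beta'_j,\quad \alpha_i\in A,\ \beta'_j\in B'.
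\end{equation}
Moreover, if $\beta'_j$ meets a curve of $A$, then all generators for the curves $A'$ and $B'\setminus\{\beta'_j\}$ have the sign of $\det R_j$.
\end{lemma}

\begin{proof}
A generator of $H$ containing $p$ consists of $p$, a generator $\mathbf x$ for $A\setminus\{\alpha_i\}$ and $B$, and a generator $\mathbf y$ for $A'$ and $B'\setminus\{\beta'_j\}$. Its sign is
\[
(-1)^{k+i+j}\,\sgn(\mathbf x)\,\sgn(p)\,\sgn(\mathbf y).
\]
Such $\mathbf x$ and $\mathbf y$ exist because $G$ is matching covered, and they can be chosen independently. As $H$ is strong, all $\mathbf x$ have the same sign, which is then that of $\det P_i$. Likewise all $\mathbf y$ have the sign of $\det R_j$. Hence $d_ie_j\sgn(p)$ is non-zero, and its sign does not depend on $p$, $i$ or $j$.
\end{proof}

We fix this choice of $n$. Let $S'$ be the surface obtained by cutting $S$ along $B$ and capping off the holes with disks. Let $T$ be obtained in the same way from $S'$ and $A'$. The curves in $B\cup A'$ are disjoint and linearly independent. So $S'$ is connected of genus $l+1$, and $T$ is a torus. We regard the complement of $A'$ in $S'$ as a subset of $T$. If $\Lambda\subset H_1(S;\bZ)$ is spanned by $B\cup A'$, then
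\[
H_1(T;\bZ)=\Lambda^\perp/\Lambda ,
\]
with $\perp$ referring to the intersection form.

For $c\in H_1(S;\bZ)$ put
\[
f(c)=\sum_{j=1}^{l+1}e_j\,(c\cdot\beta'_j).
\]
Up to a fixed sign, this is the determinant of $R$ with the column $(c\cdot\beta'_j)_j$ added in front. So $f$ vanishes on $A'$. It also vanishes on $B$, and therefore defines a linear form on $H_1(T;\bZ)$.

The curves of $B$ cut the curves of $A$ into arcs. Extend these arcs radially to the centers of the capping disks in $S'$. We obtain an embedded graph $\Gamma\subset S'$, with loops and multiple edges allowed. (A curve of $A$ that misses $B$ would be counted as a loop, with its vertex off $B'$.) The edges of $\Gamma$ are oriented like the curves $\alpha_i$. Since $\Gamma$ misses $A'$, it lies also in $T$.

\begin{defi}
An integral $1$-cycle on $\Gamma$ is \emph{admissible} if on each edge that comes from $\alpha_i$ and meets $B'$, its coefficient is non-zero and has the sign of $n_i$.
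\end{defi}

Since $Pn=0$, the sum $\mu=\sum n_i\alpha_i$ defines a $1$-cycle on $\Gamma$. By \eqref{signs} it is admissible, and $f(\mu)>0$. In particular, its class $[\mu]\in H_1(T;\bZ)$ is non-zero. This class need not be primitive, and so we have to adjust $\mu$.

\begin{lemma}\label{lprim}
There is an admissible cycle whose class in $H_1(T;\bZ)$ is primitive.
\end{lemma}

\begin{proof}
Let $N\subset T$ be a regular neighborhood of $\Gamma$ which contains the capping disks of $B$ in its interior and misses those of $A'$.

{\bf Case 1.} Some boundary curve $\lambda$ of $N$ is essential in $T$. Then $[\lambda]$ is primitive. We can regard $\lambda$ as a curve on $S$, disjoint from $B$ and from all $\alpha$-curves. The latter property implies that in $H_1(S;\bZ)$ it is an integer combination of the $\alpha$-curves. Let $t_i$ be the coefficient of $\alpha_i\in A$. Since both $\lambda$ and $A'$ miss $B$, the vector $(t_i)$ lies in the kernel of $P$. So it equals $s\,n$ for an integer $s$, and $[\lambda]=s[\mu]$. Thus $[\mu]$ is primitive, and we can take $\mu$.

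{\bf Case 2.} All boundary curves of $N$ bound disks in $T$. As $[\mu]\ne0$, some component of $N$ is not contained in a disk. Then $T$ is the union of this component and disks, and $H_1(\Gamma;\bZ)\to H_1(T;\bZ)$ is onto. Write $[\mu]=r\xi$ with $\xi$ primitive, and choose a cycle $z$ on $\Gamma$ such that $\xi$ and $[z]$ form a basis. For each integer $h$, the cycle $h\mu+z$ has the primitive class $hr\xi+[z]$. For large positive $h$ it is admissible.
\end{proof}

\begin{proof}[Proof of proposition \ref{pcut}]
Take a cycle as in lemma \ref{lprim}. Replace each edge of $\Gamma$ by parallel strands, whose number and orientation are given by its coefficient. At each vertex as many strands enter as leave, so we can join them there by disjoint oriented arcs. We obtain a collection $C$ of disjoint oriented simple closed curves on $S'$, which misses $A'$. By admissibility, $C$ meets $\beta'_j$ if and only if some curve of $A$ does. By \eqref{signs},
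\begin{equation}\label{coh}
\text{every point of $C\cap\beta'_j$ has the sign of $e_j$.}
\end{equation}
Thus each component $c$ of $C$ has $f(c)\ge0$, and $f(c)>0$ exactly when $c$ meets $B'$.

There is a component with $f>0$. It is essential in $T$; let $\zeta$ be its class. Disjoint essential curves on a torus are parallel, so every component of $C$ has class $\zeta$, $-\zeta$ or $0$. The class $-\zeta$ is excluded by $f\ge0$. Hence the components that meet $B'$ have class $\zeta$, and the others have class $0$. But $[C]$ is primitive. Therefore exactly one component meets $B'$. Call it $\alpha_*$.

Consider now
\[
H'=\bigl(S',\ \{\alpha_*\}\cup A',\ B'\bigr).
\]
Its intersection matrix has determinant $\pm f(\alpha_*)\ne0$. So both systems of $l+1$ curves are linearly independent, and $H'$ is a Heegaard diagram. Its support is $G/X$.

A generator of $H'$ consists of a point $p\in\alpha_*\cap\beta'_j$ and a generator $\mathbf y$ for $A'$ and $B'\setminus\{\beta'_j\}$. By lemma \ref{lsign} and \eqref{coh}, its sign is
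\[
(-1)^{j+1}\sgn(p)\,\sgn(\mathbf y)=-\sgn(p)\,\sgn(e_j)=-1 .
\]
All generators have the same sign, and $H'$ is strong.
\end{proof}

\subsection{Application to braces, and a question}\label{S43}

\begin{proof}[Proof of theorem \ref{t2}]
By part 2 of proposition \ref{pGL}, we may assume that the support is connected, and hence matching covered. The contractions along a tight cut are again matching covered. So the diagrams given by proposition \ref{pcut} are $1$-extendible, and the proposition can be applied to them in turn. The claim follows by induction on the number of vertices.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
By theorem \ref{t2}, each brace is the support of a strong diagram. It is therefore Pfaffian, and by theorem \ref{t1} it is not the Heawood graph. Now apply theorem \ref{tRST}.
\end{proof}

With part 1 of proposition \ref{pGL}, we can state the outcome for manifolds.

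\begin{corr}
Every strong L-space has a strong Heegaard diagram whose support decomposes, along tight cuts and trisums, into planar braces. \qed
\end{corr}

To answer question \ref{qGL} in this way, one would still have to understand the diagrams over planar braces and their trisums. We have not done this. The trisums are now the only possible source of non-planar braces, which suggests the following as the next step.

\begin{question}
Is every brace that is the support of a strong Heegaard diagram planar?
\end{question}

\end{document}
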